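\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Oh}{\mathcal{O}}

\title{A Short Proof of the Satisfiability Threshold\\ for Power Law Random SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random formulas are the standard model for the typical behavior of propositional satisfiability (SAT). To imitate the uneven variable frequencies seen in applications, one can draw the variables from a power law with exponent $\beta$.

Friedrich, Krohmer, Rothenberger, Sauerwald and Sutton proved that such $k$-SAT formulas have a threshold at $\beta=(2k-1)/(k-1)$. With high probability, they are unsatisfiable at every constant density if $\beta$ is smaller, and satisfiable at small constant densities if $\beta$ is larger. The difficult part is satisfiability, which they obtain by reducing to an inhomogeneous $2$-SAT model and counting bi-cycles.

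We give a one-page proof of this part, with no case distinction on $k$ or $\beta$. It uses Hall's theorem, a union bound, and the inequality $e^y-y\le \exp(y^{k/(k-1)})$. The argument applies to arbitrary variable distributions and shows that every clause can be given a variable of its own. We include short proofs of the unsatisfiability bounds, so that the account of the threshold is complete.
\end{abstract}

\section{Introduction}

Propositional satisfiability (SAT) is hard in the worst case, and yet solvers routinely decide very large formulas that come from applications. Random models make it possible to isolate one feature of such formulas and study its effect. This paper concerns the feature that a few variables occur far more often than the rest.

\medskip\noindent
{\bf Uniform random SAT:}
The classical model draws $m$ clauses of length $k$ uniformly over $n$ variables. As the density $m/n$ passes a constant, the formula turns from satisfiable to unsatisfiable. For $k=2$ this goes back to Chv\'atal and Reed~\cite{CR} and Goerdt~\cite{Goerdt}. For general $k$ it was recently proved by Carenini and then by OpenAI; see Gamarnik~\cite{Gamarnik} for an exposition and the history.

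\medskip\noindent
{\bf Power law random SAT:}
Ans\'otegui, Bonet and Levy~\cite{ABL} proposed choosing the variables with probabilities that follow a power law. Friedrich, Krohmer, Rothenberger, Sauerwald and Sutton~\cite{FKRSS} showed that this model has a threshold in the exponent, at $\beta=\frac{2k-1}{k-1}$. Later, Friedrich and Rothenberger gave conditions for a sharp threshold in the density~\cite{FRsharp} and settled the case $k=2$ for arbitrary distributions~\cite{FR2}. Omelchenko and Bulatov~\cite{OB} studied a related configuration model. For $k\ge3$ and $\beta>\frac{2k-1}{k-1}$, Bl\"asius et al.~\cite{BFGLR} derived lower bounds on resolution width from the fact that sets of clauses cover many variables. At constant density, their bounds are linear when $\beta>\min\{3,\frac{2k-2}{k-2}\}$. Apart from the original one, we know of no proof of the threshold for all $k$.

\medskip\noindent
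{\bf Our results:}
We give a simpler proof of the threshold theorem of~\cite{FKRSS}, which has three parts. Throughout, $k\ge2$ and $\beta$ are constants, and $\Phi$ is a random $k$-SAT formula with $m$ clauses and variable probabilities $p_1\le\dots\le p_n$, as defined in Section~\ref{sec:model}. As in~\cite{FKRSS}, \emph{with high probability} (w.h.p.) means with probability $1-\Oh(n^{-\delta})$ for some $\delta>0$.

The first part says that heavy tails force a contradiction.

\begin{restatable*}{theorem}{thmunsat}\label{thm:unsat}
Let $m=\Omega(n)$. If $p_{n-k+1}=\Omega((\frac{\log n}{n})^{1/k})$, then $\Phi$ is w.h.p.\ unsatisfiable. This applies to every power law with exponent $\beta<\frac{2k-1}{k-1}$.
\end{restatable*}

The second part bounds the density of satisfiable formulas in terms of the distribution.

\begin{restatable*}{theorem}{thmflip}\label{thm:flip}
Suppose that $\kappa:=\frac12k^2\|\vec p\|_2^2<1$ and that $u_i:=\frac{kp_i}{(2^k-1)(1-\kappa)}\le1$ for all $i$. Then
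\[
\Pr[\Phi\text{ is satisfiable}]\le(1-2^{-k})^m\prod_{i=1}^n\bigl(2-(1-u_i)^m\bigr).
\]
So $\Phi$ is w.h.p.\ unsatisfiable if the $n$-th root of this bound is at most a constant less than $1$.
\end{restatable*}

For these two statements we only condense the arguments of~\cite{FKRSS}. Our contribution is a new proof of the third and hardest part.

\begin{restatable*}{theorem}{thmsat}\label{thm:sat}
Let $\vec p$ follow a power law with exponent $\beta>\frac{2k-1}{k-1}$. There is a constant $r_0>0$ such that, for $m\le r_0n$, the formula $\Phi$ is satisfiable with probability $1-\Oh\bigl(n^{1-k\frac{\beta-2}{\beta-1}}\bigr)$, and hence w.h.p.
\end{restatable*}

A formula is \emph{matched} if one can choose a variable from each clause so that no variable is chosen twice. A matched formula is satisfiable: set each chosen variable so as to satisfy its clause. We deduce Theorem~\ref{thm:sat} from a criterion that makes no reference to power laws.

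\begin{restatable*}{theorem}{thmmatched}\label{thm:matched}
Let $q=\frac{k}{k-1}$. If $p_n\le k^{-2}$ and $m\|\vec p\|_q^k\le(4ke^{k+1})^{-1}$, then
\[
\Pr[\Phi\text{ is not matched}]\le C_k\,m\,p_n^k,
\]
where $C_k$ depends only on $k$.
\end{restatable*}

This criterion accounts for the position of the threshold. A power law has a bounded $q$-th moment exactly when $\beta>1+q=\frac{2k-1}{k-1}$.

\medskip\noindent
{\bf Comparison and credits:}
The proof in~\cite{FKRSS} shrinks each clause to its two lightest literals and estimates the distribution of the resulting $2$-clause. It then applies the bi-cycle criterion of~\cite{CR} and bounds a weighted count of bi-cycles by an induction over nested sums. That induction can be replaced by the standard inequality $\sum_{|S|=l}\prod_{i\in S}y_i\le(\sum_iy_i)^l/l!$ for $y_i\ge0$. Even so, one still needs the reduction, the distribution of a shrunk clause, and the bi-cycle count with its cases for the sign of an exponent and for short and long bi-cycles. Our proof has none of these steps. It never looks at the signs of the literals, and it uses the power law only to evaluate $\|\vec p\|_q$ and $p_n$.

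The tools are classical. The use of Hall's theorem for satisfiability is due to Tovey~\cite{Tovey} and to Tarsi (see Aharoni and Linial~\cite{AL}). Franco and Van Gelder~\cite{FVG} showed that sparse uniform random formulas are matched. Counting the variables that occur once in a set of clauses is familiar from resolution lower bounds~\cite{CS}, and generating function estimates like ours are standard for stopping sets of codes~\cite{OVZ}. What we add is the $\ell_q$ bound of Lemma~\ref{lem:single}, together with the observation that it carries the matching argument all the way to the threshold.

\section{The Model and Basic Estimates}\label{sec:model}

A $k$-SAT formula on the variables $x_1,\dots,x_n$ is a list of $m$ clauses. Equal clauses at different places in the list count as different. Each clause has $k$ \emph{positions}, which hold literals of $k$ distinct variables. We write $\|\vec p\|_s=(\sum_ip_i^s)^{1/s}$. The next two definitions give the model of~\cite{FKRSS}.

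\begin{definition}[Random $k$-SAT]
Let $\vec p$ be a probability vector with $p_1\le\dots\le p_n$ and at least $k$ positive entries. The $m$ clauses of $\Phi$ are independent. The variables of a clause are $k$ independent samples from $\vec p$, conditioned on being distinct. Their signs are given by independent fair coins.
\end{definition}

By a union bound over pairs, $k$ independent samples fail to be distinct with probability at most $\kappa=\frac12k^2\|\vec p\|_2^2\le\frac12k^2p_n$. Let $\Pr_0$ refer to filling all positions independently from $\vec p$, without conditioning. If $\kappa<1$, every event $\mathcal E$ that depends on only $t$ given clauses therefore satisfies
\begin{equation}\label{eq:indep}
\Pr[\mathcal E]\le(1-\kappa)^{-t}\,\Pr\nolimits_0[\mathcal E].
\end{equation}

\begin{definition}[Power Law]\label{def:pl}
Let $\beta>1$. Let $w_1\le\dots\le w_n$ be weights with $w_1=\Theta(1)$ and $w_n=\Theta(n^{1/(\beta-1)})$, and let $F(w)$ be the fraction of weights that are at least $w$. The distribution $p_i=w_i/\sum_jw_j$ follows a power law with exponent $\beta$ if there are constants $\alpha_1,\alpha_2>0$ with
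\[
\alpha_1w^{1-\beta}\le F(w)\le\alpha_2w^{1-\beta}\qquad\text{for all }w\in[w_1,w_n].
\]
The \emph{concrete} power law is the example $w_{n-j+1}=(n/j)^{1/(\beta-1)}$.
\end{definition}

We put $a:=\frac1{\beta-1}$. In statements about power laws, constants may depend on $k$, on $\beta$, and on the constants in Definition~\ref{def:pl}.

\begin{lemma}\label{lem:rank}
For a power law, $p_{n-j+1}=\Theta\bigl(j^{-a}/\sum_{i=1}^ni^{-a}\bigr)$ uniformly in $1\le j\le n$. If $a<1$, this is $\Theta(n^{a-1}j^{-a})$.
\end{lemma}

\begin{proof}
It suffices to show that $v:=w_{n-j+1}$ is $\Theta((n/j)^a)$. The upper bound follows from $j/n\le F(v)\le\alpha_2v^{1-\beta}$. If $v=w_n$, the lower bound holds by definition. Otherwise $\alpha_1w^{1-\beta}\le F(w)<j/n$ for all $w\in(v,w_n]$, and we let $w$ tend to $v$.
\end{proof}

\section{Exponents below the Threshold are Unsatisfiable}

When the tail is heavy, the $k$ most likely variables appear together with every possible choice of signs.

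\thmunsat

\begin{proof}
No assignment satisfies all $2^k$ clauses on $x_{n-k+1},\dots,x_n$. A random clause equals any given one of them with probability at least $(p_{n-k+1}/2)^k$. Hence
\[
\Pr[\Phi\text{ is satisfiable}]\le2^k\exp\bigl(-m(p_{n-k+1}/2)^k\bigr)=n^{-\Omega(1)}.
\]
For a power law, $\beta<\frac{2k-1}{k-1}$ means $a-1>-1/k$. Lemma~\ref{lem:rank} gives $p_{n-k+1}=\Theta(n^{a-1})$ if $a<1$, and $p_{n-k+1}=\Omega(1/\log n)$ if $a\ge1$. The hypothesis holds in both cases.
\end{proof}

\section{Dense Formulas are Unsatisfiable}

For every $\vec p$, the formula has $2^n(1-2^{-k})^m$ solutions on average, so it is w.h.p.\ unsatisfiable at large constant density. The refinement in~\cite{FKRSS} uses the single-flip method of Kirousis, Kranakis, Krizanc and Stamatiou~\cite{KKKS}.

\thmflip

\begin{proof}
Given an assignment $A$, say that a clause has \emph{type $i$} if $\bar x_i$ is its only true literal. Let $\mathcal E_i$ be the event that some clause has type $i$. If $\Phi$ is satisfiable and $A$ is a solution with the most ones, then $\mathcal E_i$ holds for every $i$ with $A(x_i)=0$.

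Now fix any $A$ and condition on its being a solution, which has probability $(1-2^{-k})^m$. The clauses remain independent. By~\eqref{eq:indep}, each has type $i$ with probability at most $\frac{kp_i}{1-\kappa}\cdot\frac{2^{-k}}{1-2^{-k}}=u_i$, so $\Pr[\mathcal E_i]\le1-(1-u_i)^m$.

Conditioning further on the failure of $\mathcal E_i$ amounts to resampling each clause of type $i$ until it no longer has that type. This destroys no $\mathcal E_j$ with $j\ne i$. Thus every intersection $\mathcal B$ of such events satisfies $\Pr[\mathcal B\mid\neg\mathcal E_i]\ge\Pr[\mathcal B]$, that is, $\Pr[\mathcal B\cap\mathcal E_i]\le\Pr[\mathcal B]\Pr[\mathcal E_i]$. By induction, all $\mathcal E_i$ with $A(x_i)=0$ hold together with probability at most $\prod_{i:A(x_i)=0}(1-(1-u_i)^m)$. Multiplying by $(1-2^{-k})^m$ and summing over $A$ gives the bound.
\end{proof}

For the concrete power law, this yields a bound on the density in terms of $\beta$.

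\begin{corollary}
Let $\vec p$ be the concrete power law with $\beta>2$, and let $m/n\to r$. Then $\Phi$ is w.h.p.\ unsatisfiable if
\[
r\ln(1-2^{-k})+\int_0^1\ln\Bigl(2-\exp\Bigl(-\frac{k(1-a)r}{2^k-1}\,y^{-a}\Bigr)\Bigr)\,\mathrm dy<0.
\]
\end{corollary}

\begin{proof}
We have $p_n\to0$, so $\kappa\to0$ and Theorem~\ref{thm:flip} applies for large $n$. For fixed $y\in(0,1]$ and $j=\lceil yn\rceil$, we have $np_{n-j+1}\to(1-a)y^{-a}$. Every factor of the product in Theorem~\ref{thm:flip} lies in $[1,2]$. By bounded convergence, the logarithm of the bound, divided by $n$, tends to the displayed expression.
\end{proof}

The condition given in~\cite{FKRSS} has an upper Riemann sum in place of the integral, so it is covered by the corollary.

\section{Sparse Formulas above the Threshold are Satisfiable}

We now turn to the main result. Its proof does not use the previous two sections.

\thmsat

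A satisfying assignment is found by computing a maximum matching between clauses and variables. The following theorem says when this succeeds.

\thmmatched

We first describe what an unmatched formula must contain. Hall's theorem~\cite{Hall} states that a finite family of sets has distinct representatives if, for every $t$, any $t$ of the sets together contain at least $t$ elements.

\begin{lemma}\label{lem:witness}
If a $k$-SAT formula is not matched, then for some $t\ge2$ one can choose $t$ clauses and mark $k$ of their $kt$ positions so that
\begin{enumerate}
\item[(a)] no variable occurs exactly once in the $k(t-1)$ unmarked positions, and
\item[(b)] every variable in a marked position also occurs in an unmarked position.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hall's theorem, some $t$ clauses contain at most $t-1$ variables. Take $t$ minimal; clearly $t\ge2$. Each of these variables occurs at least twice in the $t$ clauses, since otherwise deleting its clause would leave $t-1$ clauses on at most $t-2$ variables. Reserve two positions of each variable. At least $kt-2(t-1)\ge k$ positions remain, and we mark any $k$ of them.
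\end{proof}

Next we bound the probability of (a). Note that $1<q\le2$ and $1-\frac1q=\frac1k$.

\begin{lemma}\label{lem:single}
Take $N\ge1$ independent samples from $\vec p$. The probability that no variable is drawn exactly once is at most $\bigl(eN^{1/k}\|\vec p\|_q\bigr)^N$.
\end{lemma}

\begin{proof}
Since $e^y\le1+y+y^2$ on $[0,1]$, all $y\ge0$ satisfy
\begin{equation}\label{eq:key}
e^y-y\le\exp(\min\{y,y^2\})\le\exp(y^q).
\end{equation}
By the multinomial formula, for any $z>0$ the probability equals
\[
\frac{N!}{z^N}\sum_{\substack{d_1+\dots+d_n=N\\ \text{all }d_i\ne1}}\ \prod_{i=1}^n\frac{(zp_i)^{d_i}}{d_i!}
\;\le\;\frac{N!}{z^N}\prod_{i=1}^n\bigl(e^{zp_i}-zp_i\bigr)
\;\le\;\Bigl(\frac Nz\Bigr)^N\exp\bigl(z^q\|\vec p\|_q^q\bigr).
\]
The first inequality drops the constraint on $\sum_id_i$, and the second uses~\eqref{eq:key}. Now take $z=N^{1/q}/\|\vec p\|_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matched}]
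For each $t\ge2$, there are at most $(em/t)^t$ ways to choose $t$ clauses and at most $(kt)^k$ ways to mark $k$ of their positions. Fix one choice. Under $\Pr_0$, Lemma~\ref{lem:single} with $N=k(t-1)$ shows that (a) has probability at most $(e^kkt\|\vec p\|_q^k)^{t-1}$. Given the variables in the unmarked positions, (b) has probability at most $(ktp_n)^k$. As $p_n\le k^{-2}$, we have $\kappa\le\frac12$, so by~\eqref{eq:indep} passing from $\Pr_0$ to $\Pr$ costs a factor of at most $2^t$. By Lemma~\ref{lem:witness},
\begin{align*}
\Pr[\Phi\text{ is not matched}]
&\le\sum_{t\ge2}\Bigl(\frac{2em}{t}\Bigr)^t(kt)^{2k}\,p_n^k\,\bigl(e^kkt\|\vec p\|_q^k\bigr)^{t-1}\\
&\le2e\,m\,p_n^k\sum_{t\ge2}(kt)^{2k}\bigl(2ke^{k+1}m\|\vec p\|_q^k\bigr)^{t-1}.
\end{align*}
By hypothesis $2ke^{k+1}m\|\vec p\|_q^k\le\frac12$, so the last sum is bounded in terms of $k$ alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
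The assumption $\beta>1+q$ says that $aq<1$. By Lemma~\ref{lem:rank}, we have $p_n=\Oh(n^{a-1})=o(1)$ and
\[
\|\vec p\|_q^q=\Oh\Bigl(n^{(a-1)q}\sum_{j=1}^nj^{-aq}\Bigr)=\Oh(n^{1-q}).
\]
Raising this to the power $k-1$ gives $\|\vec p\|_q^k=\Oh(1/n)$. So if $r_0$ is a small enough constant, Theorem~\ref{thm:matched} applies for all $m\le r_0n$ and all large $n$. Hence $\Phi$ is matched, and thus satisfiable, except with probability $\Oh(n^{1-k(1-a)})$. Finally, $1-a=\frac{\beta-2}{\beta-1}$ exceeds $1-\frac1q=\frac1k$, so the exponent is negative.
\end{proof}

\section{Discussion}

We have proved the threshold theorem of~\cite{FKRSS} for all $k\ge2$ and for the general power law model. We close with two observations.

First, the shorter proof gives somewhat more. The formula remains satisfiable if an adversary chooses the signs after seeing the variables. The failure probability $\Oh(n^{1-k(1-a)})$ also improves on the bound $\Oh(n^{1-k(1-a)}\log^3n+n^{-1})$ obtained in~\cite{FKRSS}. On the other hand, a matched formula has $m\le n$. Like the original argument, ours yields only a small constant $r_0$ and does not locate the critical density.

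Second, for $k\ge3$ the method also covers the critical exponent $\beta=\frac{2k-1}{k-1}$. Here $a=1-\frac1k\in(\frac12,1)$, and $p_{n-j+1}\le Kn^{-1/k}j^{-a}$ for a constant $K$. In the proof of Lemma~\ref{lem:single}, take $z=N^an^{1/k}/K$ and use only the first inequality of~\eqref{eq:key}. Since
\[
\sum_{i=1}^n\min\{zp_i,(zp_i)^2\}\le\sum_{j\le N}(N/j)^a+\sum_{j>N}(N/j)^{2a}=\Oh(N),
\]
the lemma holds with a constant multiple of $n^{-1/k}$ in place of $\|\vec p\|_q$, and so does Theorem~\ref{thm:matched}. At a small constant density $r>0$ and for large $n$, the formula is therefore unsatisfiable with probability $\Oh(mp_n^k)=\Oh(r)$.

For a lower bound, split the clauses into $2^k$ groups of nearly equal size, and assign to each group a different clause on $x_{n-k+1},\dots,x_n$. As $p_{n-k+1}^k=\Theta(1/n)$, each group contains its clause with probability $\Omega(r)$, independently of the others. So the formula is unsatisfiable with probability $\Omega(r^{2^k})$. For $k\ge3$, then, neither the power law statement of Theorem~\ref{thm:unsat} nor the w.h.p.\ conclusion of Theorem~\ref{thm:sat} extends to the critical exponent.

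\end{document}
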